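\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}

\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\em #1. }}{\hfill $\square$\par\medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Surface subgroups of doubles via even subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof that the double of a free group along any non-trivial, non-primitive element has a surface subgroup. The sufficient conditions of Gordon and Wilton follow at once.
\end{abstract}

\section{Introduction}

\begin{qu}[Gromov]\label{q: Gromov}
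Must a one-ended hyperbolic group have a surface subgroup?
\end{qu}

A subgroup is called a \emph{surface subgroup} if it is the fundamental group of a closed surface $\Sigma$ with $\chi(\Sigma)\leq 0$. Gordon and Wilton \cite{GW} took up Question \ref{q: Gromov} for the doubles
\[
D_n(w)=F_n*_{\langle w\rangle}F_n,
\]
where $w$ is a non-trivial element of the free group $F_n$. Their main criterion is phrased in terms of the one-relator group $G_n(w)=F_n/\langle\langle w\rangle\rangle$ and the Betti numbers $\beta_i$.

\begin{thm}[Gordon--Wilton \cite{GW}]\label{t: GW}
If some subgroup $G'$ of finite index $k$ in $G_n(w)$ satisfies $\beta_1(G')>1+k(n-2)$, then $D_n(w)$ has a surface subgroup.
\end{thm}

They compare the second homology of subgroups of $D_n(w)$ and $G_n(w)$, and then obtain the surface from a theorem of Calegari \cite{Cal08}, which rests on the rationality of stable commutator length \cite{Cal09}. Kim and Wilton \cite{KW} found further examples, and Kim and Oum \cite{KO} settled the case $n=2$. Finally, Wilton \cite{Wil18} answered Question \ref{q: Gromov} for all graphs of free groups with cyclic edge groups. His proof combines linear programming with unfoldings of graphs, relative JSJ decompositions and the results of \cite{Wil12}.

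Our purpose is to give a direct proof for doubles that uses none of these theorems. Recall that $w$ is \emph{primitive} if it belongs to a basis of $F_n$.

\begin{letterthm}\label{t: Main}
If $w\in F_n$ is neither trivial nor primitive, then $D_n(w)$ has a surface subgroup, and also a subgroup of finite index with $\beta_2>0$.
\end{letterthm}

The hypothesis is necessary, since in the excluded cases the double is free. The statement itself can be deduced from \cite{Wil18} and \cite{GW}; our contribution is the proof, which needs only covering spaces, the injectivity of the base group in an HNN extension, and the fact that a rational polytope has rational vertices.

If $w$ is primitive then $G_n(w)$ is free of rank $n-1$, and its subgroups of index $k$ have rank exactly $1+k(n-2)$. So Theorem \ref{t: Main} implies Theorem \ref{t: GW}. It also covers the explicit families in \cite{GW}.

\begin{lettercor}\label{c: Families}
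Let $w\in F_n$ be non-trivial. Each of the following conditions implies that $D_n(w)$ has a surface subgroup.
\begin{enumerate}
\item The hypothesis of Theorem \ref{t: GW} holds.
\item The Alexander polynomial of some epimorphism $G_n(w)\to\Z$ is not a unit. For instance, it vanishes at a root of unity, or is zero modulo a prime.
\item $w\in F_2=\langle a,b\rangle$ is a positive $C'(1/6)$ word other than $a$, $b$, $ab$, $ba$.
\item $w=b^{-1}a^pba^q\in F_2$ with $pq\neq 0$.
\end{enumerate}
\end{lettercor}

The exceptions in (3) are primitive. If $pq=0$ in (4), then $w$ is conjugate to a power of $a$ and Theorem \ref{t: Main} decides the matter directly. In \cite{GW} these families are reached through separate results on Betti numbers, largeness and 3-manifolds. We bypass those results and do not reprove them.

The proof of Theorem \ref{t: Main} has three steps. First, a count of the even subgraphs of the Whitehead graph produces a finite cover in which some lifts of $w$ sum to zero in mod 2 homology. Second, among such collections of lifts we choose one that overlaps itself as little as possible; it cannot be split in two in any connected finite cover. Third, the same count, applied to this collection, shows that it is the boundary of a surface.

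Several ingredients are borrowed. Lemma \ref{l: Whitehead} is Whitehead's classical argument \cite{Wh}. The matching equations of Lemma \ref{l: Gluing} are those of Kim and Oum \cite{KO}, with even subgraphs in place of cycles; compare the `pieces' of \cite{Wil18}. The plan of maximizing a ratio of linear functions, and then testing maximality by discarding curves in a finite cover, is Wilton's \cite{Wil18}, following Calegari \cite{Cal09}. The final embedding in a finite cover is as in \cite{KW}. That finite covers detect primitivity was first proved by Puder and Parzanchevski \cite{PP}; see \cite{GJ} for a homological proof. What is new, as far as we know, is the count in Proposition \ref{p: Count} and the ratio used in Section \ref{s: Extremal}. These replace the unfoldings and the JSJ theory.

Sections \ref{s: Count}, \ref{s: Extremal} and \ref{s: Surface} carry out the three steps. In Section \ref{s: Criteria} we deduce Corollary \ref{c: Families}, recall the homological comparison of \cite{GW} for completeness, and end with a question.

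\section{A counting argument}\label{s: Count}

Let $\Gamma$ be a finite rose, with petals labelled by a basis of $\pi_1\Gamma$. Let $C$ be a non-empty finite union of disjoint circles and $C\to\Gamma$ an immersion; in other words, $C$ is a list of non-trivial cyclically reduced words. We subdivide $C$ so that edges map to petals, and call its vertices \emph{corners}.

Let $\Lambda$ be a finite graph, possibly disconnected, immersed in $\Gamma$. The fibre product $C\times_\Gamma\Lambda$ has a vertex $(c,v)$ for each corner $c$ and vertex $v$ of $\Lambda$, and an edge $(e,f)$ for each pair of edges of $C$ and $\Lambda$ that lie over the same petal. It immerses in both $C$ and $\Lambda$. Those of its components that are circles are the \emph{elevations} of $C$ to $\Lambda$. If $\Lambda$ covers $\Gamma$, then every component is a circle.

\begin{defn}
A union $U$ of elevations is \emph{even} if it passes over each edge of $\Lambda$ an even number of times or, equivalently, if $[U]=0$ in $H_1(\Lambda;\F_2)$. We then call $(\Lambda,U)$ an \emph{even pair}. It is \emph{non-empty} if $U$ is.
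\end{defn}

Even pairs can be described locally. The \emph{Whitehead graph} $W$ of $C$ has as vertices the letters $x^{\pm1}$, which we think of as the half-edges of $\Gamma$. Its edges are the corners: the corner between consecutive letters $y,y'$ of a cyclic word joins $y^{-1}$ to $y'$. There are no loops, because the words are cyclically reduced. We identify a set of corners with the subgraph of $W$ made up of those edges and their endpoints. Let $Z$ be the set of \emph{even subgraphs} of $W$, that is, those in which every vertex has even valence. It is a vector space over $\F_2$ under symmetric difference.

For a generator $x$, let $E_x$ be the set of edges of $C$ over the petal $x$, oriented like that petal. Their initial vertices are the edges of $W$ at $x$, and their terminal vertices are the edges of $W$ at $x^{-1}$; both correspondences are bijective. For a set $z$ of corners, put
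\[
z_x^+=\{e\in E_x\mid e\mbox{ begins in }z\},\qquad z_x^-=\{e\in E_x\mid e\mbox{ ends in }z\}.
\]
Thus $z\in Z$ if and only if all the sets $z_x^\pm$ have even size.

In an even pair $(\Lambda,U)$, the \emph{type} of a vertex $v$ is $z(v)=\{c\mid (c,v)\in U\}$. If $f$ is an $x$-edge of $\Lambda$ from $v$ to $v'$, then
\begin{equation}\label{eq: Edge}
z(v)_x^+=\{e\mid (e,f)\in U\}=z(v')_x^-.
\end{equation}
If no $x$-edge leaves $v$ then $z(v)_x^+$ is empty, and likewise for $z(v)_x^-$ if none enters. Hence $z(v)\in Z$. Call a function $m:Z\to[0,\infty)$ \emph{balanced} if
\begin{equation}\label{eq: Balanced}
\sum_{z_x^+=S}m(z)=\sum_{z_x^-=S}m(z)
\end{equation}
for each generator $x$ and each non-empty $S\subseteq E_x$.

\begin{lem}\label{l: Gluing}
The function that counts the vertices of each type in an even pair is balanced. Conversely, every integer-valued balanced function arises from an even pair $(\Lambda,U)$ in which $\Lambda$ covers $\Gamma$.
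\end{lem}
\begin{pf}
In an even pair, both sides of (\ref{eq: Balanced}) count the $x$-edges for which the set in (\ref{eq: Edge}) is $S$.

Conversely, take $m(z)$ vertices labelled $z$ for each $z\in Z$, and write $z(v)$ for the label of $v$. Equation (\ref{eq: Balanced}) also holds for $S=\emptyset$, since each side sums over all $S$ to the number of vertices. So for each $x$ there is a permutation $\pi_x$ of the vertices with $z(v)_x^+=z(\pi_xv)_x^-$. Joining each $v$ to $\pi_xv$ by an $x$-edge defines a cover $\Lambda$ of $\Gamma$. By the choice of $\pi_x$, an edge of $C\times_\Gamma\Lambda$ begins in the set $\{(c,v)\mid c\in z(v)\}$ if and only if it ends there. This set is therefore the vertex set of a union $U$ of elevations. The $x$-edge leaving $v$ is passed over $|z(v)_x^+|$ times, so $U$ is even.
\end{pf}

We say that $C$ is \emph{minimal} if no automorphism of $\pi_1\Gamma$ reduces the total length of its cyclic words.

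\begin{lem}[Whitehead \cite{Wh}]\label{l: Whitehead}
If $C$ is minimal, then any two edges of $W$ with a common vertex lie on an embedded cycle.
\end{lem}
\begin{pf}
Let $x$ be any letter. It suffices to show that all the neighbours of $x$ lie in the component of $W-x$ that contains $x^{-1}$. Let $A$ be any other component, and let $\epsilon$ be the indicator function of its vertex set. The automorphism
\[
y\mapsto x^{\epsilon(y)}\,y\,x^{-\epsilon(y^{-1})}
\]
fixes $x$, and inserts $x^{\epsilon(y')-\epsilon(y^{-1})}$ at the corner between $y$ and $y'$. This is trivial unless the corner joins $A$ to $x$. In that case either $y=x^{-1}$ and $x$ is inserted after it, or $y'=x$ and $x^{-1}$ is inserted before it. So each edge from $A$ to $x$ deletes a letter, and different edges delete different letters. By minimality there are no such edges.
\end{pf}

The next observation drives the whole proof, and will be used twice.

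\begin{prop}\label{p: Count}
If $C$ is minimal, then every $z\in Z$ is the type of a vertex in some even pair $(\Lambda,U)$, where $\Lambda$ is a connected finite cover of $\Gamma$.
\end{prop}
\begin{pf}
By Lemma \ref{l: Whitehead}, the image of each of the linear maps $z\mapsto z_x^+$ and $z\mapsto z_x^-$ on $Z$ contains every two-element subset of $E_x$. So both maps are onto the space of even-sized subsets of $E_x$, and their fibres over that space all have the same size. This says that the constant function $m=1$ is balanced. Apply Lemma \ref{l: Gluing}, and take the component that contains the vertex of type $z$.
\end{pf}

\section{Extremal pairs}\label{s: Extremal}

From now on $C\to\Gamma$ represents a non-trivial, non-primitive element $w\in F_n$. Automorphisms of $F_n$ do not change the double, so we may assume that $C$ is minimal. Since $w$ is not primitive, some generator occurs in it at least twice, counting inverses. So $W$ contains a cycle by Lemma \ref{l: Whitehead}, and Proposition \ref{p: Count} provides a non-empty even pair.

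For an even pair $(\Lambda,U)$, let $\ell(U)$ be the length of $U$, and let $s(U)$ be the number of edges of $\Lambda$ that $U$ passes over. A non-empty even pair is \emph{extremal} if it maximizes $s/\ell$ among all non-empty even pairs.

\begin{lem}\label{l: Extremal}
There is an extremal pair $(\Lambda,U)$ such that $\Lambda$ is connected, $U$ maps onto $\Lambda$, and the type of every vertex is a connected subgraph of $W$.
\end{lem}
\begin{pf}
Both $\ell$ and $s$ are linear in the function $m$ that counts types:
\[
\ell=\sum_z m(z)\,|z|,\qquad s=\sum_z m(z)\,\#\{x\mid z_x^+\neq\emptyset\},
\]
where $|z|$ is the number of corners in $z$. The value $m(\emptyset)$ affects neither these sums nor (\ref{eq: Balanced}). The balanced functions with $m(\emptyset)=0$ and $\ell=1$ form a non-empty compact rational polytope, on which $s$ attains its maximum at a rational point. Clearing denominators and applying Lemma \ref{l: Gluing}, we obtain an extremal pair.

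Delete the edges and vertices that $U$ misses. The half-edges at a vertex $v$ now correspond to the vertices of $z(v)$. Split $v$ into one vertex for each component of $z(v)$, distributing the half-edges accordingly. The new graph still immerses in $\Gamma$, and $U$ lifts to an even union of elevations with the same $s$ and $\ell$. Finally, $s$ and $\ell$ add over the components of the graph, so each component is extremal. Take any one of them.
\end{pf}

Fix such a pair $(\Lambda,U)$.

\begin{lem}\label{l: No splitting}
Let $\Lambda'\to\Lambda$ be a connected finite cover, and let $U'=U\times_\Lambda\Lambda'$. The only even unions of components of $U'$ are $\emptyset$ and $U'$.
\end{lem}
\begin{pf}
The pair $(\Lambda',U')$ is even, its vertices have the same types as their images in $\Lambda$, and $s$ and $\ell$ are both multiplied by the degree. So it too has the properties in Lemma \ref{l: Extremal}. Let $\rho=s(U')/\ell(U')$.

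Suppose that $U'=U_1\sqcup U_2$, where both parts are non-empty and $U_1$ is even. Then $U_2$ is also even, and extremality gives
\[
s(U_1)+s(U_2)\leq\rho\,\ell(U_1)+\rho\,\ell(U_2)=s(U').
\]
Hence no edge of $\Lambda'$ is passed over by both $U_1$ and $U_2$. As $\Lambda'$ is connected and $U'$ maps onto it, some vertex is met by both. The type of that vertex is then the union of two non-empty subgraphs with no vertex in common, which contradicts its connectedness.
\end{pf}

\section{The surface}\label{s: Surface}

Given a union of circles $V$ mapping to a graph $\Theta$, let $X(\Theta,V)$ be the space formed by attaching the two ends of $V\times[0,1]$ to two copies of $\Theta$. In particular, $X=X(\Gamma,C)$ has fundamental group $D_n(w)$. It is aspherical, being a graph of aspherical spaces with $\pi_1$-injective attaching maps.

\begin{prop}\label{p: Surface}
For the extremal pair fixed above, $X(\Lambda,U)$ is homotopy equivalent to a closed surface $\Sigma$ with $\chi(\Sigma)\leq0$.
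\end{prop}
\begin{pf}
The components of $U$ are immersed in $\Lambda$, and so are homotopically non-trivial. Given a homotopy equivalence $h$ from $\Lambda$ to a rose $R$, tighten the composition $U\to\Lambda\to R$ to an immersion $u:U\to R$. Choose $h$ so that $u$ is as short as possible. Then $u$ is minimal, and we may apply Section \ref{s: Count} with $u:U\to R$ in place of $C\to\Gamma$.

A connected finite cover $R'$ of $R$ pulls back to a connected finite cover $\Lambda'$ of $\Lambda$, and $h$ lifts to a homotopy equivalence $\Lambda'\to R'$. By homotopy lifting, this matches the components of $U'$ with the elevations of $u$ to $R'$, respecting homology classes. Evenness is a homological condition. So $u$ passes over each petal of $R$ an even number of times, and Lemma \ref{l: No splitting} gives the following.
\begin{itemize}
\item[$(*)$] A non-empty even union of elevations of $u$ to a connected finite cover of $R$ contains all the elevations to that cover.
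\end{itemize}

No petal is missed by $u$. Otherwise, in the double cover that unwraps only that petal, the elevations would form two even copies of $U$, contrary to $(*)$. Thus every vertex of the Whitehead graph $W_u$ of $u$ has positive even valence, and $W_u$ contains an embedded cycle $z$. By Proposition \ref{p: Count}, there is an even union of elevations of $u$ to a connected finite cover of $R$ with a vertex of type $z$. By $(*)$ this union contains all the elevations, so $z$ contains every corner. Therefore $W_u$ is a circle.

The space $\Sigma=X(R,U)$ is a connected square complex with two vertices, and the link of each is a subdivision of $W_u$. So $\Sigma$ is a closed surface. It is homotopy equivalent to $X(\Lambda,U)$, and $\chi(\Sigma)=2\chi(R)\leq0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t: Main}]
We may assume that $\Sigma$ is orientable. Indeed, $\Sigma$ is the double of a compact surface that deformation retracts to $R$. If that surface is non-orientable, replace $(\Lambda,U)$ by the pair $(\Lambda',U')$ that corresponds to its orientation cover.

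As in the proof of Marshall Hall's theorem \cite{St}, the $x$-edges of $\Lambda$ define a partial permutation of its vertices, which extends to a permutation. So, by adding edges, we can enlarge $\Lambda$ to a connected finite cover $\hat\Lambda$ of $\Gamma$. Then $U$ is a union of components of $\hat C=C\times_\Gamma\hat\Lambda$, and $\hat X=X(\hat\Lambda,\hat C)$ is a connected finite cover of $X$.

We obtain $\hat X$ from the connected subcomplex $X(\Lambda,U)$ by attaching first edges and then annuli. The ends of each annulus have infinite order, since they map to immersed loops in $\Gamma$. Each attachment therefore changes the fundamental group by a free product with $\Z$ or by an HNN extension, and so
\[
\pi_1\Sigma\cong\pi_1X(\Lambda,U)\hookrightarrow\pi_1\hat X\hookrightarrow D_n(w).
\]
Lastly, $\hat X$ is 2-dimensional, so $H_2(X(\Lambda,U))\cong\Z$ embeds in $H_2(\hat X)$. As $\hat X$ is aspherical, $\beta_2(\pi_1\hat X)>0$.
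\end{pf}

\section{The criteria of Gordon and Wilton}\label{s: Criteria}

\begin{pf}[Proof of Corollary \ref{c: Families}]
By Theorem \ref{t: Main}, it is enough to check that a primitive $w$ satisfies none of the four conditions. So suppose that $w$ is primitive. Then $G=G_n(w)$ is free of rank $n-1$, and (1) was dealt with in the introduction.

For (2), let $\phi:G\to\Z$ be an epimorphism. Choose a basis $x_1,\ldots,x_{n-1},t$ of $F_n$ with $\phi(x_j)=0$ and $\phi(t)=1$. Then $H_1(\ker\phi)$ is the quotient of $\Z[t^{\pm1}]^{n-1}$ by a single vector, the class of $w$. The Alexander polynomial is the greatest common divisor of the entries of this vector, and up to units it depends only on $\phi$. We may take $x_1=w$, and then the vector is $(1,0,\ldots,0)$.

For (3), we have $G\cong\Z$, so $aba^{-1}b^{-1}$ is trivial in $G$. Greendlinger's lemma \cite[Section V.4]{LS} states that, when $w$ is $C'(1/6)$, a non-empty reduced word that is trivial in $G$ contains more than half of a cyclic permutation of $w^{\pm1}$. The positive and negative subwords of $aba^{-1}b^{-1}$ have length at most two, so $w$ has length at most three. Since $w$ is neither a proper power nor one of the listed exceptions, it is $a^2b$ up to cyclic permutation and exchange of letters. But then $a$ is a piece, and $w$ is not $C'(1/6)$.

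For (4), $G$ is an HNN extension of the infinite cyclic group $\langle a\rangle$. The epimorphism $G\to\Z$ that kills $a$ is therefore not injective, which is impossible if $G\cong\Z$.
\end{pf}

Gordon and Wilton derive Theorem \ref{t: GW} from the following comparison. We have had no need of it, but include it to complete the account. The argument is theirs, phrased in terms of cellular chains.

\begin{prop}[\cite{GW}, Theorem A]
Let $w\in F_n$ be non-trivial, let $G'$ be any subgroup of $G_n(w)$, and let $D'$ be its preimage under $D_n(w)\to F_n\to G_n(w)$. Then $H_2(D')$ surjects onto $H_2(G')$, and the surjection is an isomorphism if $w$ is not a proper power.
\end{prop}
\begin{pf}
Let $\Gamma'\to\Gamma$ be the possibly infinite cover given by the preimage of $G'$ in $F_n$, and let $C'=C\times_\Gamma\Gamma'$. Every conjugate of $w$ lies in $\pi_1\Gamma'$, so each component of $C'$ is a copy of $C$. The cover of $X$ with group $D'$ is $X(\Gamma',C')$. The cover $Y'$ of the presentation complex of $G_n(w)$ with group $G'$ is $\Gamma'$ with a disc attached along each component of $C'$. Give both spaces one 2-cell for each component of $C'$. In either space, a 2-chain is a cycle exactly when the corresponding combination of components is zero in $H_1(\Gamma')$. Hence $H_2(D')\cong H_2(Y')$. The natural map $H_2(Y')\to H_2(G')$ is always onto. If $w$ is not a proper power then the presentation complex is aspherical, by Lyndon's theorem \cite{Ly}, and the map is an isomorphism.
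\end{pf}

The spine $R$ of our surface need not immerse in $\Gamma$, because we changed basis in $\pi_1\Lambda$. An even pair always has $s/\ell\leq1/2$, with equality exactly when each edge that is used is passed over twice. In that case the change of basis is unnecessary.

\begin{qu}
Suppose that $n\geq2$, and that $w\in F_n$ is minimal and lies in no proper free factor. Is the maximum of $s/\ell$ equal to $1/2$?
\end{qu}

The Tiling Conjecture of Kim and Wilton \cite{KW,KO} predicts that it is. The conjecture is known when $n=2$ or all generators occur equally often \cite{KO}, and for short words \cite{LT}. Our argument does not settle it.

\end{document}
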